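\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\No}{\mathbb{N}_0}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\ms}{m_{u,p}}
\newcommand{\mse}{m_{u_1,p_1}}
\newcommand{\msz}{m_{u_2,p_2}}

\title{Morrey sequence spaces: short proofs of the embedding theorem and of Pitt's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haroske and Skrzypczak determined all embeddings between the Morrey sequence spaces $m_{u,p}(\mathbb{Z}^d)$, $0<p\le u<\infty$. We give a short proof of their theorem for all dimensions and parameters. Its hard part is reduced to counting the numbers $\lfloor n^{1/\alpha}\rfloor$ in an interval. We also prove their version of Pitt's theorem without duality, which extends it to all positive exponents.
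\end{abstract}

\section*{Introduction}

Morrey function spaces go back to the work \cite{Mor} on elliptic equations. Their discrete analogues were introduced on $\mathbb{Z}$ by Gunawan, Kikianty and Schwanke \cite{GKS}, and on $\Zd$ by Haroske and Skrzypczak \cite{HS}. These spaces $\ms$, $0<p\le u<\infty$, extend the scale $\ell_p=m_{p,p}$. The main result of \cite{HS}, Theorem~2.1 there, says that $\mse\hookrightarrow\msz$ if, and only if,
\[
u_1\le u_2\qquad\text{and}\qquad \frac{p_2}{u_2}\le\frac{p_1}{u_1},
\]
and that no such embedding is compact.

The difficulty lies in the necessity of the second condition, which calls for a set of lattice points with the right degree of sparseness. In \cite{HS}, following \cite{HS12}, points are distributed over a large cube subject to a constraint in each dyadic subcube. For $d=1$ and $p_i\ge1$, Gunawan, Hakim and Idris \cite{GHI22} separated spaces with the same $u$ by joining infinitely many arithmetic progressions. Runtunuwu, Lindiarni and Gunawan \cite{RLG} simplified that construction and observed that it yields the second condition. Theirs is the simplest earlier argument known to us.

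We show that the set can be written down in closed form. For $0<\alpha<1$ the characteristic sequence of
\[
\big\{\lfloor n^{1/\alpha}\rfloor:\ n=0,1,2,\dots\big\}^d
\]
belongs to $\ms$ exactly when $p/u\le1-\alpha$. For instance, the perfect squares detect the condition $p/u\le\frac12$. The reason is the inequality $(a+L)^\alpha\le a^\alpha+L^\alpha$, which controls all positions and all scales at once.

Section~\ref{sec-1} contains the definitions, and Section~\ref{sec-2} the complete proof of the embedding theorem. In Section~\ref{sec-3}, which is independent of Section~\ref{sec-2}, we give a direct proof of the theorem of Pitt type named in the title of \cite{HS}. No result of the papers cited is used in the proofs.

\section{Morrey sequence spaces}\label{sec-1}

\subsection{Preliminaries}

Let $d\in\N$ and $\No=\N\cup\{0\}$. We write $\lfloor a\rfloor$ and $\lceil a\rceil$ for $a$ rounded down and up to an integer, $|k|_\infty=\max_i|k_i|$ for $k\in\Zd$, and $\chi_A$ for the characteristic sequence of $A\subset\Zd$. The spaces $\ell_p$, and the space $c_{00}$ of finitely supported sequences, are taken over $\Zd$. The symbol $\hookrightarrow$ means continuous inclusion.

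We identify a dyadic cube with the lattice points in it. Thus a \emph{cube} is always a set
\[
Q=Q_{-j,m}=2^jm+\{0,\dots,2^j-1\}^d,\qquad j\in\No,\ m\in\Zd,
\]
and it has $|Q|=2^{jd}$ elements. For a complex sequence $\lambda=\{\lambda_k\}_{k\in\Zd}$ put
\[
M_p(\lambda,Q)=\Big(\frac1{|Q|}\sum_{k\in Q}|\lambda_k|^p\Big)^{1/p},\qquad 0<p<\infty .
\]
By H\"older's inequality this mean is non-decreasing in $p$.

\subsection{The concept}

\begin{definition}[\cite{HS}]
For $0<p\le u<\infty$, the space $\ms=\ms(\Zd)$ consists of all $\lambda$ with finite (quasi-)norm
\[
\|\lambda|\ms\|=\sup_Q\,|Q|^{\frac1u}M_p(\lambda,Q)
=\sup_Q\,|Q|^{\frac1u-\frac1p}\Big(\sum_{k\in Q}|\lambda_k|^p\Big)^{\frac1p}.
\]
\end{definition}

Using one-point cubes on the left and $M_p\le M_u$ on the right, we get
\begin{equation}\label{between}
\|\lambda|\ell_\infty\|\le\|\lambda|\ms\|\le\|\lambda|\ell_u\| .
\end{equation}

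\section{Embeddings}\label{sec-2}

The following is \cite[Theorem~2.1]{HS}, with assertion (i) added because the proof gives it at no extra cost.

\begin{theorem}\label{main}
Let $0<p_i\le u_i<\infty$, $i=1,2$. The following are equivalent:
\begin{itemize}
\item[\upshape\bfseries(i)] $\mse\subset\msz$ as sets;
\item[\upshape\bfseries(ii)] $\mse\hookrightarrow\msz$;
\item[\upshape\bfseries(iii)] $u_1\le u_2$ and $p_2/u_2\le p_1/u_1$.
\end{itemize}
If they hold, then the embedding has norm one and is not compact.
\end{theorem}

\begin{proof}
\emph{Step 1.} Assume (iii). It says that $r=p_1u_2/u_1$ satisfies $r\ge p_1$ and $r\ge p_2$. Let $\|\lambda|\mse\|\le1$. Then $|\lambda_k|\le1$ by \eqref{between}, so $|\lambda_k|^r\le|\lambda_k|^{p_1}$. For every cube $Q$ we obtain
\[
M_{p_2}(\lambda,Q)\le M_r(\lambda,Q)\le M_{p_1}(\lambda,Q)^{\frac{p_1}{r}}
\le|Q|^{-\frac{p_1}{ru_1}}=|Q|^{-\frac1{u_2}} .
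\]
Hence (ii) holds, with norm at most one. Clearly (ii) implies (i).

\medskip\noindent
\emph{Step 2.} Assume (i). We show that $u_1\le u_2$. For $s>1/u_1$ the sequence $\lambda_k=(1+|k|_\infty)^{-ds}$ lies in $\ell_{u_1}\subset\mse\subset\msz$. On $Q_{-j,0}$ its entries are at least $2^{-jds}$, so
\[
2^{jd(\frac1{u_2}-s)}\le\|\lambda|\msz\|<\infty\qquad\text{for all } j\in\No .
\]
Thus $1/u_2\le s$, and we let $s\downarrow1/u_1$.

\medskip\noindent
\emph{Step 3.} Assume (i). We show that $p_2/u_2\le p_1/u_1$. This is trivial if $p_1=u_1$. Otherwise put
\[
\alpha=1-\frac{p_1}{u_1}\in(0,1),\qquad E=\big\{\lfloor n^{1/\alpha}\rfloor:\ n\in\No\big\}.
\]
Different $n$ give different elements, as $(n+1)^{1/\alpha}\ge n^{1/\alpha}+1$. For $a\in\No$ and $L\in\N$,
\[
a\le\lfloor n^{1/\alpha}\rfloor<a+L\quad\Longleftrightarrow\quad a^\alpha\le n<(a+L)^\alpha .
\]
Since $(a+L)^\alpha-a^\alpha\le L^\alpha$, the interval $[a,a+L)$ contains at most $\lceil L^\alpha\rceil$ points of $E$, with equality for $a=0$. Every cube meeting $E^d$ is a product of such intervals. Therefore, for all $0<p\le u<\infty$,
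\[
\|\chi_{E^d}|\ms\|^p=\sup_{j\in\No}\,2^{jd(\frac pu-1)}\lceil2^{j\alpha}\rceil^d .
\]
As $2^{j\alpha}\le\lceil2^{j\alpha}\rceil\le2\cdot2^{j\alpha}$, this is finite if, and only if, $p/u\le1-\alpha=p_1/u_1$. So $\chi_{E^d}$ belongs to $\mse$, hence to $\msz$, and $p_2/u_2\le p_1/u_1$ follows.

\medskip\noindent
\emph{Step 4.} By \eqref{between} the sequences $\chi_{\{k\}}$, $k\in\Zd$, have norm one and mutual distances at least one in both spaces. So the embedding has norm one and is not compact.
\end{proof}

\begin{remark}
We compare this with the earlier proofs. Steps 1 and 4 are the arguments of \cite{HS}, with the three cases of the sufficiency part merged into one line. Step 2 is a standard test with a power. The main simplification is Step 3.

In \cite[Substep~2.2 of the proof of Theorem~2.1]{HS} one places, for each $j$, $\lfloor2^{jd\alpha}\rfloor$ points in $Q_{-j,0}$ so that every subcube $Q$ receives at most $\lfloor|Q|^\alpha\rfloor$ of them. Such a placement requires the rounded bounds at different scales to be compatible. The argument there is given under the simplifying assumption that the constant in the relevant inequality equals one. In Step 3 there is no placement to be found.

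In \cite[Sections~3 and 4]{RLG}, where $d=1$ and $p_i\ge1$, one chooses $v,w\in\N$ with $u_2/p_2<v/w<u_1/p_1$ and joins progressions of $2^{n(v-w)}$ terms and step $2^{nw}$, $n\in\N$. One then reduces to intervals starting at the origin, estimates two geometric sums, and treats the intervals that end inside a progression. Step 3 needs no auxiliary parameters, blocks or summation. Moreover, $E$ does not depend on the target space.

The idea of replacing a power weight by a set with the same distribution of mass was used in \cite{GHI18} for Morrey function spaces, where the set is a union of thin annuli. Our $E$ is a lattice analogue, with density about $\alpha x^{\alpha-1}$ near $x$.
\end{remark}

\begin{remark}
The implication (ii)$\Rightarrow$(iii) can also be tested on finite sequences. For integers $0\le\nu\le j$ let $G=2^\nu\Zd\cap Q_{-j,0}$, a $d$-dimensional version of a single progression from \cite{GHI22,RLG}. Only subcubes $Q$ of $Q_{-j,0}$ matter for the norm of $\chi_G$. Those of side less than $2^\nu$ contain at most one point of $G$, and the others satisfy $M_p(\chi_G,Q)=2^{-\nu d/p}$. Hence
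\[
\|\chi_G|\ms\|=\max\big\{1,\,2^{d(\frac ju-\frac\nu p)}\big\}.
\]
The choices $\nu=0$ and $\nu=\lceil jp_1/u_1\rceil$ show that the norm of the identity from $\mse$ to $\msz$, restricted to sequences supported in $Q_{-j,0}$, is at least
\[
2^{jd(\frac1{u_2}-\frac1{u_1})}\qquad\text{and}\qquad
2^{-\frac d{p_2}}\,2^{\frac{jd}{p_2}(\frac{p_2}{u_2}-\frac{p_1}{u_1})},
\]
respectively. Under (ii) both stay bounded as $j\to\infty$, which gives (iii). They are also the nontrivial lower estimates for finite dimensional spaces in \cite[Lemma~5.3]{HS}, now with an explicit constant.
\end{remark}

\section{Pitt's compactness theorem}\label{sec-3}

By Pitt's theorem \cite{Pitt}, bounded operators from $\ell_p$ or $c_0$ to $\ell_q$ are compact when $1\le q<p<\infty$. Let $\ms^{00}$ be the closure of $c_{00}$ in $\ms$. For $p>1$ and $q\ge1$ the next result is \cite[Theorem~4.3]{HS}.

\begin{theorem}\label{pitt}
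Let $0<p<u<\infty$ and $0<q<\infty$. Every bounded linear operator $T:\ms^{00}\to\ell_q$ is compact.
\end{theorem}

\begin{proof}
Suppose that $T$ is not compact. For finite $F\subset\Zd$ let $P_F\lambda=\chi_F\lambda$. The operators $TP_F$ have finite rank, so there is $\delta>0$ with $\|T-TP_F\|>\delta$ for all $F$. Since $c_{00}$ is dense and $\|I-P_F\|\le1$, for every finite $F$ there is $w\in c_{00}$ with
\begin{equation}\label{hump}
w=0\ \text{ on } F,\qquad \|w|\ms\|\le1,\qquad \|Tw|\ell_q\|>\delta .
\end{equation}

\noindent
\emph{Step 1.} Put $N_Q(w)=|Q|^{\frac pu-1}\sum_{k\in Q}|w_k|^p$, so that $\|w|\ms\|^p=\sup_QN_Q(w)$. Given $w\in c_{00}$ and $\varepsilon>0$, only finitely many cubes satisfy $N_Q(w)>\varepsilon$. Indeed, they meet the support of $w$, and their size is bounded because $p<u$.

We may therefore choose $w^{(1)},w^{(2)},\dots$ successively by \eqref{hump} so that, for all $i<n$, the sequence $w^{(n)}$ vanishes on the support of $w^{(i)}$ and on every cube with $N_Q(w^{(i)})>2^{-i}$. For a fixed $Q$ the last inequality then holds for at most one $i$. As the supports are disjoint, every finite $A\subset\N$ satisfies
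\begin{equation}\label{sums}
\Big\|\sum_{n\in A}w^{(n)}\Big|\ms\Big\|^p=\sup_Q\sum_{n\in A}N_Q(w^{(n)})\le1+\sum_{n=1}^\infty2^{-n}=2 .
\end{equation}

\noindent
\emph{Step 2.} Let $y^{(n)}=Tw^{(n)}$. By \eqref{sums},
\[
S=\sup_{A\text{ finite}}\Big\|\sum_{n\in A}y^{(n)}\Big|\ell_q\Big\|^q<\infty .
\]
For each $k$ the scalar series $\sum_ny^{(n)}_k$ thus has bounded finite subsums. So it converges absolutely, and $y^{(n)}_k\to0$. Consequently
\begin{equation}\label{split}
\lim_{n\to\infty}\big(\|z+y^{(n)}|\ell_q\|^q-\|y^{(n)}|\ell_q\|^q\big)=\|z|\ell_q\|^q,\qquad z\in\ell_q .
\end{equation}
For $z\in c_{00}$ this holds because only the coordinates in the support of $z$ contribute to the difference. It extends to all $z$ by density, since the $y^{(n)}$ are bounded and $\|\cdot|\ell_q\|^q$ is uniformly continuous on bounded sets.

Take $z=\sum_{i\in A}y^{(i)}$ with $A$ finite. For $n\notin A$ we have $\|z+y^{(n)}|\ell_q\|^q\le S$, so \eqref{hump} and \eqref{split} give $\|z|\ell_q\|^q\le S-\delta^q$. The supremum over $A$ yields $S\le S-\delta^q$, a contradiction.
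\end{proof}

\begin{remark}
This is the classical gliding hump method, cf.\ \cite{BP}. The identity \eqref{split} is also well known; it underlies Delpech's proof \cite{D} of Pitt's theorem, which \cite{HS} follows. To apply Delpech's argument, Haroske and Skrzypczak construct a pre-dual of $\ms$ and identify it with the dual of $\ms^{00}$. They also show that norms in $\ms^{00}$ are attained on cubes, and derive an asymptotic norm formula for weakly null sequences. Step 1 replaces all these preparations.
\end{remark}

\end{document}
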